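# Sharp thresholds for the amplification of radiation by extremal Kerr–Newman horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gralla and Salamat found that perturbations co-rotating with an extremal Kerr–Newman (KN) black hole are amplified at the horizon. Their construction uses a tuned source acting for all time, and for charged holes it rests on numerically computed scaling exponents. We treat the charged problem analytically and show that no such source is needed. Using Hintz's separation of the perturbation equations, we prove that complex exponents exist if and only if $Q<Q_*$, where $0.93285<Q_*/M<0.93290$, and we obtain the near-co-rotating amplification factor in closed form. Our main result is that, for $Q<Q_*$, incoming wave packets of arbitrarily small total energy strain the horizon without bound in linear theory. The largest strain that a packet of energy $\mathcal E$ in a given mode can build up in time $T$ is asymptotic to $\sqrt{C\mathcal E\log T}$, with an explicit constant $C$. For $Q\ge Q_*$ this strain stays bounded in each mode. We also show that nearly co-rotating steady waves give infalling observers an unbounded tidal impulse on every rotating extremal KN black hole.

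## I. Introduction

A weak gravitational wave ordinarily leaves only a weak mark on a black hole horizon. Extremal horizons are more delicate, since derivatives of a decaying field can grow along them [1–3]. Gralla and Salamat [4] recently identified a stronger effect. A perturbation whose frequency differs from the co-rotating value $m\Omega_H$ by a small amount $k$ tidally deforms an infalling body by

$$\Delta\xi\sim |k|^{h-1},\tag{1}$$

where $h$ is the conformal weight of the mode. The effect is strongest for the *principal* modes, which have $h=1/2+i\delta$ with $\delta>0$. For the coupled gravitoelectromagnetic (GEM) perturbations of KN, Ref. [4] computed the weights numerically and found principal modes for $Q<Q_*\approx0.9329M$, in agreement with Ref. [5]. It supported (1) by fitting power laws to a numerical Green function.

This leaves two questions. The first is whether the picture holds for all of the infinitely many modes and all charges. The second is whether the effect survives without an eternal tuned source. We answer both within linear theory.

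Our starting point is Hintz's separation of the KN equations [6]. It has since been applied to quasinormal modes [7], including near-extremal ones [8], and to radiative amplitudes [9]. We use it to turn the weights into eigenvalues of a self-adjoint operator that can be estimated by hand. We then derive the gain $\mathcal A$, the ratio of the strain amplitude on the horizon to that of the incident wave.

The gain diverges for $Q<Q_T$, where $Q_T>Q_*$. Only below $Q_*$, however, does it fail to be square integrable in frequency. This makes $Q_*$ the exact threshold for unbounded amplification of finite-energy radiation (Table I).

| Charge | Lowest weight | Size of the gain as $k\to0$ | Largest strain at energy $\mathcal E$ |
|---|---|---|---|
| $0<Q<Q_*$ | $1/2+i\delta$ | $\lvert k\rvert^{-1/2}$ | $\sqrt{C\mathcal E\log T}$ |
| $Q=Q_*$ | $1/2$ | $\lvert k\rvert^{-1/2}/\log(1/\lvert k\rvert)$ | bounded |
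| $Q_*<Q<Q_T$ | $1/2<h<1$ | $\lvert k\rvert^{h-1}$, divergent | bounded |
| $Q_T\le Q<M$ | $1\le h<2$ | $\lvert k\rvert^{h-1}$, bounded | bounded |

*Table I. Regimes of amplification. In all four, the tidal impulse on an infalling observer diverges as $k\to0$.*

Like Ref. [4], we work with the linearized Newman–Penrose equations on an exactly extremal background and do not reconstruct the metric. Our amplitude estimates hold mode by mode near co-rotation, and we claim no uniformity in the mode numbers. We expect backreaction to cut off the growth eventually, but we do not calculate it.

Section II states the separated equations, and Sec. III analyzes the weights. Section IV treats steady waves and Sec. V finite-energy radiation. Three appendices supply estimates. We set $G=c=M=1$, and $f\asymp g$ means that $f/g$ stays between two positive constants.

## II. Separated perturbation framework

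Take $a^2+Q^2=1$ with $0<Q<1$, and write

$$x=r-1,\quad \Delta=x^2,\quad y=\cos\theta,\quad \rho=r+iay,\quad \Omega_H=\frac{a}{1+a^2}.$$

Modes are proportional to $e^{im\phi-i\omega t}$ with $\omega$ real. Reversing the signs of $(m,\omega)$ leaves the weights unchanged, so we take $m\ge0$. The detuning is

$$k=(1+a^2)(\omega-m\Omega_H),\tag{2}$$

which is $a/2$ times the parameter of Ref. [4].

The radiative perturbations obey two first-order systems, labeled by $\varsigma=\pm1$. They contain the Kinnersley-tetrad scalars $\psi_2=\Psi_0$ and $\psi_{-2}=\rho^{*4}\Psi_4$, respectively. Hintz separates each by an algebraic transformation built from a matrix $X$ with $\det X=Q^2-1$ (Steps 1–3 of Ref. [6]). Those steps do not use subextremality, so they apply here for $x>0$.

In a real basis, the angular problem for a pair $S=(S_1,S_2)$ of spin weights $\varsigma$ and $2\varsigma$ is

$$\mathcal H\sqrt{\sin\theta}\,S=\lambda\sqrt{\sin\theta}\,S,\qquad 
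\mathcal H=\begin{pmatrix}-B&\partial_\theta+A\\-\partial_\theta+A&B\end{pmatrix},\tag{3}$$

$$A=\tfrac32\cot\theta+\varsigma\Big(\frac m{\sin\theta}-\frac{1+Q^2}{a}\,\omega\sin\theta\Big),\qquad B=\frac3{2Q}+\varsigma\frac{2Q}a\,\omega y .$$

The operator $\mathcal H$ is self-adjoint with a complete eigenbasis [6]. Only one solution is regular at a given pole, so each eigenvalue is simple and depends analytically on $\omega$. We take $S$ real, with $\oint(S_1^2+S_2^2)\,d\Omega=1$. The map $\theta\to\pi-\theta$, $S_2\to-S_2$ shows that both signs of $\varsigma$ have the same spectrum.

The radial functions $z=(z_1,z_2)$ satisfy

$$x\frac{dz}{dx}=\Big[\mathsf M+i\varsigma\Big(\frac kx\,\sigma_3+\omega x\,\mathsf N\Big)\Big]z,\tag{4}$$

$$\mathsf M=\big(\tfrac32+2i\varsigma\omega\big)\sigma_3+\Big(\frac{3i}{2Q}-2\varsigma Q\omega\Big)\sigma_1+\lambda\sigma_2,\qquad 
\mathsf N=\frac{(1+Q^2)\sigma_3+2iQ\sigma_1}{a^2},$$

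where $\sigma_i$ are the Pauli matrices and $\mathsf N^2=1$.

To recover the curvature, note that Hintz's variables are $z_\pm\propto\sqrt{\sin\theta}\,[z_1(S_2,S_1)\pm z_2(S_1,-S_2)]$. The quantity $\Delta^{1/4+\varsigma}\sqrt{\sin\theta}\,\psi_{2\varsigma}$ is a constant multiple of the first entry of $Xz_++\operatorname{adj}(X^\dagger)z_-$. The first rows of these two matrices are $\big(Q(x\pm a\sin\theta),\,\mp i(\rho-Q^2)\big)/\rho$. Fixing the overall constant gives

$$\psi_{2\varsigma}=\frac{x^{-1/2-2\varsigma}}{\rho}\Big\{Qx\,z_1S_2+z_2\big[Qa\sin\theta\,S_1+i(\rho-Q^2)S_2\big]\Big\}.\tag{5}$$

Hats denote the horizon-regular Hartle–Hawking tetrad, reached by the boost $\Delta/[2(r^2+a^2)]$. Passing to ingoing coordinates $(v,r,\theta,\varphi)$ multiplies a mode by $x^{2i\omega}e^{i\omega x-ik/x}$.

## III. Critical exponents

### A. An eigenvalue problem for the weights

At $k=0$ the solutions of (4) scale as $x^{\pm p}$, where $\mathsf M^2=p^2$ and

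$$p^2=\lambda^2-\frac{9a^2}{4Q^2}-4a^2\omega^2.\tag{6}$$

Comparing (5) with the scaling $\psi_s\sim x^{h-1-s}$ of Ref. [4] gives $h=1/2+p$. Since $\lambda$ is real, either $p\ge0$ or $p=i\delta$ with $\delta>0$.

It is convenient to replace the charge by $\zeta=a\Omega_H\in(0,1/2)$, so that $Q^2=(1-2\zeta)/(1-\zeta)$. The value $\zeta=1/5$ corresponds to $Q_\infty=\sqrt3/2$. Define

$$\alpha=2-3\zeta,\quad \beta=2\sqrt{(1-\zeta)(1-2\zeta)},\quad \eta=\alpha-\beta=\frac{\zeta^2}{\alpha+\beta},\quad D=(1-\zeta)(1-5\zeta).$$

For $\varsigma=1$ and $k=0$ we have $a\omega=m\zeta$ and

$$A=\frac{m+\frac32y}{\sin\theta}-m\alpha\sin\theta,\qquad B=\frac3{2Q}+m\beta y.$$

Now square (3), using $\mathcal H^2=-\partial_\theta^2+A^2+B^2+A'\sigma_3+B'\sigma_1$, and subtract the constants in (6). The values of $p^2$ are then the eigenvalues of

$$P=L^2-m^2+\tfrac14+m^2D-m^2\zeta^2y^2+m\big(3\zeta y-\beta\Sigma-\eta y\sigma_3\big),\tag{7}$$

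acting on $S$. Here $\Sigma=y\sigma_3+\sin\theta\,\sigma_1$, and $L^2$ acts on $S_s$ as

$$-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+m^2+\frac{(my+s)^2}{1-y^2},\tag{8}$$

with eigenvalues $\ell(\ell+1)$, $\ell\ge\max(m,s)$. Principal modes are exactly the negative eigenvalues of $P$. For $m=0$ we get $h=\ell+1\ge2$, so from now on $m\ge1$.

The operator $L^2-bm\Sigma$ can be diagonalized for any constant $b$. Write

$$S=F\,(\cos\tfrac\theta2,\sin\tfrac\theta2)+G\,(-\sin\tfrac\theta2,\cos\tfrac\theta2).$$

Then $F$ and $G$ have spin weight $3/2$ and azimuthal numbers $m\mp1/2$, and form the two components of a spin-$1/2$ doublet. On this doublet $\Sigma=\operatorname{diag}(1,-1)$, and $L^2$ is the squared total angular momentum. On harmonics of degree $n-1/2$, with $n\ge\max(m,2)$, addition of angular momenta gives

$$L^2-bm\Sigma=n^2+\begin{pmatrix}(1-b)m&\sqrt{n^2-m^2}\\ \sqrt{n^2-m^2}&-(1-b)m\end{pmatrix}.\tag{9}$$

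For $n=m\ge2$ only the upper left entry is present. The corresponding state is

$$S^0=\sqrt w\,(\cos\tfrac\theta2,\sin\tfrac\theta2),\qquad w=(1-y)^{m+1}(1+y)^{m-2}.\tag{10}$$

For $n>m$ and $0\le b\le2$, the eigenvalues in (9) are at least $n(n-1)$. Hence

$$L^2-bm\Sigma\ge m(m+1)\tag{11}$$

on the orthogonal complement of $S^0$ when $m\ge2$, and on all states when $m=1$.

### B. Critical charges

Let $E_m(\zeta)$ be the lowest eigenvalue of $P$ for $m\ge2$. Four estimates locate its zero and control all the other modes.

*(i) The other modes.* Suppose $\zeta\le1/5$, so that $D\ge0$ and $\eta<0.015$. Equation (8) gives $m^2y^2\le L^2-m^2+4m$. With $b=\beta/(1-\zeta^2)\le2$, it follows that

$$P\ge(1-\zeta^2)(L^2-m^2-bm\Sigma)+\tfrac14-m(3\zeta+4\zeta^2+\eta).$$

By (11) and the min–max principle, every eigenvalue with $m=1$, and every eigenvalue but the lowest with $m\ge2$, obeys

$$p^2\ge\tfrac14+m(1-3\zeta-5\zeta^2-\eta)>\tfrac14 .\tag{12}$$

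*(ii) Monotonicity.* Differentiating (7) gives

$$\partial_\zeta P=-m^2(6-10\zeta+2\zeta y^2)+m\big(3y+3y\sigma_3-\beta_\zeta\sin\theta\,\sigma_1\big),\qquad \beta_\zeta^2=8+4/\beta^2,$$

where $\beta_\zeta=d\beta/d\zeta$. For $\zeta\le1/5$ we have $\beta^2\ge48/25$, so $|\beta_\zeta|<3.2$ and

$$\partial_\zeta P\le-m^2(6-10\zeta)+6.2\,m<0\qquad(m\ge2).\tag{13}$$

Thus $E_m$ strictly decreases on $[0,1/5]$. Its initial value, from (9) with $b=2$, is $(m-1/2)^2$.

*(iii) Rapid rotation.* The state (10) has $\langle y\rangle=-3/(2m+1)$ and $\langle y\sigma_3\rangle=\langle y^2\rangle\ge0$. Using it as a trial state gives

$$E_m\le m^2D+m(1-\beta)+\tfrac14-\frac{9m\zeta}{2m+1}.$$

For $1/5\le\zeta<1/2$ we have $m^2D\le2mD$ and $\beta\ge2(1-2\zeta)$, so

$$E_m\le m(1-8\zeta+10\zeta^2)+\tfrac14-\tfrac{18}5\zeta<0.\tag{14}$$

*(iv) Dominance of $m=2$.* The last bracket in (7) has norm at most $3\zeta+\alpha=2$, and $L^2\ge m(m+1)$. Therefore

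$$E_m\ge\tfrac14+m\big[m(1-6\zeta+4\zeta^2)-1\big]>\tfrac14\qquad(m\ge3,\ \zeta\le0.12).\tag{15}$$

By (ii) and (iii), $E_m$ has exactly one zero $\zeta_m$, and $\zeta_m<1/5$. Call the corresponding charge $Q_c(m)$. Appendix A shows that $|\zeta_2-0.11484|<2.7\times10^{-5}$. By (i) and (iv), no other mode reaches $p^2=1/4$ until $\zeta$ exceeds $0.12$. Appendix B shows that

$$Q_c(m)-Q_\infty\sim\frac{5(2-\sqrt2)}{32\,m},\qquad m\to\infty.\tag{16}$$

Together these prove the following.

*Principal GEM modes exist if and only if $Q<Q_*=Q_c(2)$, where $0.93285<Q_*<0.93290$. For $Q\le Q_\infty$, every $m\ge2$ has at least one. For $Q\ge Q_\infty$, there are none with $m\le1$, and each $m\ge2$ has exactly one if $Q<Q_c(m)$ and none otherwise. Their number is finite for $Q>Q_\infty$ and, counting $m>0$, is asymptotic to $5(2-\sqrt2)/[32(Q-Q_\infty)]$ as $Q\downarrow Q_\infty$.*

The same estimates give a unique $Q_T\in(Q_*,1)$ at which $E_2=1/4$. Modes with $\operatorname{Re}h<1$ exist exactly when $Q<Q_T$. They also give $E_2<9/4$ for all $\zeta>0$, so every rotating hole has a mode with $\operatorname{Re}h<2$.

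### C. Comparison with other calculations

The enclosure of $Q_*$ agrees with the numerical value in Refs. [4,5], and Ref. [4] finds $Q_T\approx0.94227$. Dias, Godazgar and Santos [5] developed a formal large-$m$ series whose leading term is our $m^2D$. Relation (6) follows directly from Hintz's equations, whose near-extremal limit is studied in Ref. [8]. Motohashi [9] squared the angular operator in order to take the Kerr limit. The contribution of this section is the set of bounds (12)–(15) and the error estimate behind (16), which cover all modes at once.

## IV. Green function near co-rotation

### A. The Wronskian

Fix an angular mode with $m\ge1$. Let $z^{\rm in}$ be the solution of (4) that is purely ingoing at the horizon, and $z^{\rm up}$ the one that is purely outgoing at infinity. We normalize them by

$$\begin{aligned}
z^{\rm in}&\sim e^{-\xi/2}\xi^{-\mu_H}e_H,&\xi&=-2ik/x,&\mu_H&=-\tfrac32\varsigma-2i\omega,\\
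z^{\rm up}&\sim e^{-\xi/2}\xi^{-\mu_\infty}e_\infty,&\xi&=-2i\omega x,&\mu_\infty&=\tfrac32\varsigma-2i\omega,
\end{aligned}\tag{17}$$

as $|\xi|\to\infty$, with principal branches. For $\varsigma=1$ the vectors are $e_H=(0,1)$ and $e_\infty=(1,iQ)$. For $\varsigma=-1$ they are $e_H=(1,0)$ and $e_\infty=(-iQ,1)$.

The Wronskian $\mathcal W=\det(z^{\rm in},z^{\rm up})$ is independent of $x$. Up to factors with finite limits at $k=0$, the solution $z^{\rm in}/\mathcal W$ is both the retarded response to an exterior source and the response to an incident wave of fixed amplitude.

Appendix C proves that, for some $c>0$,

$$\varsigma\mathcal W=\frac{(\nu-p)\mathcal F(p)-(\nu+p)\mathcal F(-p)}{2p}+O\big(|k|^{c-\operatorname{Re}p}\big),\tag{18}$$

$$\nu=Q\lambda+2ia^2\omega,\qquad 
\mathcal F(q)=\frac{\Gamma(1+2q)^2\,(-2ik)^{-q}(-2i\omega)^{-q}}{\Gamma(q-\frac12-2i\omega)\,\Gamma(q+\frac52-2i\omega)} .$$

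Here $\omega$, $\lambda$ and $p$ take their co-rotating values. For $p>0$ the term $\mathcal F(-p)$ is omitted, and for $p=0$ one takes the limit.

Since $\operatorname{Im}\nu\ne0$ and $\omega\neq0$, we obtain $|\mathcal W|\asymp|k|^{-p}$ for $p>0$ and $|\mathcal W|\asymp\log(1/|k|)$ for $p=0$.

For a principal mode the two terms are comparable, and we must exclude cancellation. Equation (6) gives

$$|\nu\mp i\delta|^2=a^2\big[\tfrac94+(2\omega\mp\delta)^2\big],$$

while for real $Y$

$$\big|\Gamma(iY-\tfrac12)\Gamma(iY+\tfrac52)\big|=\frac{\pi\sqrt{9/4+Y^2}}{\cosh\pi Y}.$$

The square roots cancel in (18). Let $\vartheta=1$ for $k>0$ and $\vartheta=0$ for $k<0$. Using $|\Gamma(1+2i\delta)|^2=2\pi\delta/\sinh2\pi\delta$, we find

$$|\mathcal W|=\frac{a\,e^{2\pi\omega\vartheta}}{\sinh2\pi\delta}\,\big|b_++b_-e^{i\Phi}\big|+O(|k|^c),\qquad \Phi=\Phi_0-2\delta\log|k|,\tag{19}$$

$$b_\pm=\begin{cases}\frac12\big(e^{\pm2\pi\delta}+e^{-4\pi\omega}\big),&k>0,\\[2pt] \cosh\pi(2\omega\pm\delta),&k<0.\end{cases}$$

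The phase $\Phi_0$ is constant on each side of $k=0$. In both cases $b_+>b_->0$, so $|\mathcal W|\asymp1$.

### B. Strain of the horizon

Take $\varsigma=1$. Define the strain $\mathfrak h$ by $\ddot{\mathfrak h}=-2\hat\Psi_0$, where the dot is $\partial_v$ at past null infinity and $\partial_v+\Omega_H\partial_\varphi$ on the horizon. At infinity, $\mathfrak h$ is the usual complex wave strain. On the horizon, $v$ is an affine parameter and the Ricci focusing term is of second order. The definition is then the geodesic deviation equation for the generators: a complex separation $d$ changes by $\frac12\mathfrak h\,d^*$ [10].

Consider the incident wave $\mathfrak h=r^{-1}fS_2\,e^{im\varphi-i\omega v}$. Its gravitational power is $\omega^2|f|^2\oint S_2^2\,d\Omega/16\pi$ [11]. It is accompanied by electromagnetic radiation in the ratio $\oint S_1^2\,d\Omega:\oint S_2^2\,d\Omega$. This is Eq. (7.16) of Ref. [9] in our normalization, carried to incoming waves by $t$–$\phi$ reflection. The total incident power is therefore

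$$\frac{d\mathcal E}{dv}=\frac{\omega^2|f|^2}{16\pi}.\tag{20}$$

On the horizon, (5) gives $\mathfrak h=\mathcal A f S_H\,e^{im\varphi-i\omega v}$ for some gain $\mathcal A$, with

$$S_H=\frac{Q\sin\theta\,S_1+i(a+iy)S_2}{1+iay}.\tag{21}$$

The real functions $S_1$ and $S_2$ have no common zero off the axis, so $S_H\neq0$ there.

To find $\mathcal A$, write the incoming part of $z^{\rm in}$ at large $x$ as $Z\,x^{\mu_\infty}e^{-i\omega x}(-iQ,1)$. Evaluating the Wronskian there gives $\mathcal W=-a^2(-2i\omega)^{-\mu_\infty}Z$. In ingoing coordinates, (5) gives

$$r\Psi_0\to ia^2ZS_2\quad\text{at infinity},\qquad \Delta^2\Psi_0\to a(-2ik)^{-\mu_H}S_H\quad\text{at the horizon}.$$

By the definition of $\mathfrak h$, these limits equal $2\omega^2fS_2$ and $2k^2\mathcal AfS_H$. Their ratio yields the exact relation

$$|\mathcal A|=\sqrt{\frac{\omega}{|k|}}\;\frac{a\,e^{2\pi\omega\vartheta}}{|\mathcal W|}.\tag{22}$$

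Combining this with Sec. IV A gives the amplification law.

*As $k\to0$, the gain obeys $|\mathcal A|\asymp|k|^{h-1}$ for real $h>1/2$, and $|\mathcal A|\asymp|k|^{-1/2}/\log(1/|k|)$ for $h=1/2$. For a principal mode,*

$$|\mathcal A|^2=\frac\omega{|k|}\big[\mathcal G(\Phi)+O(|k|^c)\big],\qquad \mathcal G=\frac{\sinh^22\pi\delta}{|b_++b_-e^{i\Phi}|^2}.\tag{23}$$

For $k>0$ we have $b_+-b_-=\sinh2\pi\delta$, so $\max\mathcal G=1$. Every principal mode thus approaches the same peak gain $\sqrt{\omega/k}$, whatever its charge and multipole.

As a check, set $2\omega=m$, the Kerr value. Then $\mathcal G$ for $k<0$ is the limiting superradiant amplification factor of Starobinskii and Churilov [12] (see also Ref. [11]).

### C. Infalling observers

Take $\varsigma=-1$ and the solution $z^{\rm in}/\mathcal W$. Following Ref. [4], we measure the tidal impulse and the tidal deformation by one and two radial integrals of $\hat\Psi_4$. Starting from a fixed radius $x_0$, these are

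$$I_j=\int_0^{x_0}x^{j-1}\hat\Psi_4\,dx,\qquad j=1,2,$$

at fixed $(v,\theta,\varphi)$ off the axis. Appendix C shows that

$$|I_j|\asymp\frac{|k|^{j-5/2}}{|\mathcal W|}\asymp|k|^{j-2}|\mathcal A|\qquad\text{whenever }\operatorname{Re}h<3-j.\tag{24}$$

The case $j=2$ proves (1) as a two-sided bound for $\operatorname{Re}h<1$, with a logarithmic correction at $h=1/2$. The case $j=1$ applies to the lowest $m=2$ mode at every charge. *The tidal impulse therefore diverges as $k\to0$ for all $0<Q<1$.*

## V. Excitation by finite-energy radiation

We now replace the steady wave by a packet in one angular mode,

$$\mathfrak h=\frac1r\int f(\omega)\,S_2\,e^{im\varphi-i\omega v}\,d\omega .$$

The profile $f$ is supported in a fixed band $|k|\le k_0$, narrow enough for the estimates of Sec. IV to hold. By (20) and Parseval's theorem, the total incident energy is

$$\mathcal E=\frac18\int\omega^2|f|^2\,d\omega.\tag{25}$$

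If $\mathcal E$ is finite, the incident wave is smooth in $v$ and tends to zero as $v\to\pm\infty$.

Let $\varpi=\omega-m\Omega_H$. Since $\varpi\mathcal A$ is bounded, the horizon shear $\frac12\dot{\mathfrak h}$ is well defined and also tends to zero as $v\to\pm\infty$. Up to a constant phase, the strain accumulated along an off-axis generator between $v=0$ and $v=T$ is

$$\Delta\mathfrak h(T)=\int\mathcal A\,f\,S_H\,\big(e^{-i\varpi T}-1\big)\,d\omega.\tag{26}$$

The Cauchy–Schwarz inequality, with its case of equality, gives

$$\max_f\frac{|\Delta\mathfrak h(T)|^2}{\mathcal E}=16\int\frac{|\mathcal AS_H|^2}{\omega^2}\,(1-\cos\varpi T)\,d\omega.\tag{27}$$

For real $h>1/2$ we have $|\mathcal A|^2\asymp|k|^{2h-2}$, and for $h=1/2$ we have $|\mathcal A|^2\asymp1/(|k|\log^2|k|)$. Both are integrable, so (27) is bounded uniformly in $T$.

For a principal mode, insert (23). The $O(|k|^c)$ error contributes $O(1)$, as does the variation of $\omega$ and $S_H$ across the band. Since $\omega(1+a^2)=ma$ at co-rotation, what remains is

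$$\frac{16|S_H|^2}{ma}\int\mathcal G\,(1-\cos\varpi T)\,\frac{d\varpi}{|\varpi|}.$$

The region $|\varpi|<1/T$ contributes $O(1)$. In the region $|\varpi|>1/T$, the cosine term is also $O(1)$, by one integration by parts.

Finally, $\mathcal G$ is smooth and periodic in $\log|\varpi|$, with mean $\sinh^2(2\pi\delta)/(b_+^2-b_-^2)$. Each side of $\varpi=0$ therefore contributes its mean times $\log T$, up to $O(1)$. Adding the two sides gives

$$\max_f|\Delta\mathfrak h(T)|^2=\mathcal E\,\big[C\log T+O(1)\big],\tag{28}$$

$$C=\frac{16|S_H|^2}{ma}\left[\frac{\sinh2\pi\delta}{\sinh4\pi\omega}+\frac{\sinh2\pi\delta}{\cosh2\pi\delta+e^{-4\pi\omega}}\right].\tag{29}$$

The maximizing packet depends on $T$, but a single packet can also produce unlimited growth. For $1/2<\gamma<1$ and any $\epsilon>0$, take

$$f=\epsilon\,\frac{(\mathcal AS_H)^*}{|\mathcal AS_H|}\,\frac{1}{|k|^{1/2}\,|\log|k||^{\gamma}}.\tag{30}$$

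Its energy is finite and proportional to $\epsilon^2$. The real part of the integrand in (26) now has one sign. Keeping only $|\varpi|>1/T$ gives

$$|\Delta\mathfrak h(T)|\ge c'\epsilon\,(\log T)^{1-\gamma}$$

for large $T$ and some $c'>0$.

Unboundedness is also typical. By (28) and the Banach–Steinhaus theorem, the profiles with $\sup_T|\Delta\mathfrak h(T)|=\infty$ form a dense $G_\delta$ set in the Hilbert space defined by (25). Together with Sec. III B, this proves the main result.

*If $0<Q<Q_*$, there are source-free incident packets of arbitrarily small energy whose horizon strain grows without bound. In each principal mode such packets are generic, and the optimal growth is given by (28) and (29). If $Q\ge Q_*$, then in each mode with $m\geq1$ the packets considered here obey $|\Delta\mathfrak h(T)|\le{\rm const}\cdot\sqrt{\mathcal E}$ for all $T$.*

The same distinction applies to infalling observers. By (24), among the modes with $\operatorname{Re}h<1$, the deformation $I_2$ fails to be square integrable in frequency exactly for the principal ones. For those modes, an exterior drive with arbitrarily small $L^2$ norm in time can produce an arbitrarily large deformation. In the window $Q_*\le Q<Q_T$, the divergence (1) is present for steady waves but disappears for square-integrable drives.

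## Appendix A: Enclosure of the critical charge

For $m=2$, put $S=\sqrt w\,\big(U\cos\frac\theta2,\ QV\sin\frac\theta2\big)$. Then $PS$ has the same form, with $(U,V)$ replaced by

$$\begin{aligned}
r_1&=-(1-y^2)U''+(2+6y)U'+\big[e_0+(12\zeta-4)y-4\zeta^2y^2\big]U-4(1-2\zeta)(1-y)V,\\
r_2&=-(1-y^2)V''+(4+6y)V'+\big[e_0+4y-4\zeta^2y^2\big]V-4(1-\zeta)(1+y)U.
\end{aligned}$$

Here primes are $y$ derivatives and $e_0=25/4-24\zeta+20\zeta^2$. Choose $\zeta=0.11484$ and

$$\begin{aligned}
U&=1-0.140963y+0.012624y^2-0.000773y^3+0.000037y^4,\\
V&=1.119805-0.159615y+0.014314y^2-0.000879y^3+0.000042y^4.
\end{aligned}$$

The residuals are polynomials. In units of $10^{-6}$, their coefficients round to the following integers.

| | $1$ | $y$ | $y^2$ | $y^3$ | $y^4$ | $y^5$ | $y^6$ |
|---|---|---|---|---|---|---|---|
| $r_1$ | −2 | 4 | 7 | −10 | −6 | 73 | −2 |
| $r_2$ | 56 | 5 | 0 | −11 | 5 | 83 | −2 |

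On $[-1,1]$ we therefore have $|r_1|<1.08\times10^{-4}$ and $|r_2|<1.66\times10^{-4}$, while $U>0.85$ and $V>0.95$. Hence $\|PS\|<1.8\times10^{-4}\|S\|$, and $P$ has an eigenvalue of modulus less than $1.8\times10^{-4}$. By (12) this eigenvalue is $E_2$.

Equation (13) gives $\partial_\zeta P\le-6.8$ for $\zeta\le0.12$, so $|\zeta_2-0.11484|<2.7\times10^{-5}$. At $\zeta=0.11484$ the charge is $0.932878$ to six decimals, and $|dQ/d\zeta|<0.69$ nearby. The stated enclosure follows.

## Appendix B: Large azimuthal number

Let $\zeta\le1/5$ and $0\le g\le1$, and set $S^g=e^{mgy^2/2}S^0$. Direct differentiation shows that $L^2-m(m+1)$ multiplies the component $S^g_s$ by

$$W_s=-mg+m^2(2g-g^2)y^2+m^2g^2y^4+3mgy^2+2smgy.$$

Each component is positive, so the ground-state representation gives $L^2-m(m+1)\ge\operatorname{diag}(W_1,W_2)$ as quadratic forms.

For a lower bound, choose $2g-g^2=\zeta^2+m^{-1/2}$. The last bracket in (7) is at least $-\beta-2|y|$. Thus

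$$P\ge m^2D+m(1-g-\beta)+m^{3/2}y^2-6m|y|\ge m^2D+m(1-g-\beta)-9\sqrt m,$$

where $1-g=\sqrt{1-\zeta^2}+O(m^{-1/2})$.

For an upper bound, use $S^g$ as a trial state with $2g-g^2=\zeta^2$. Its normalized density in $y$ is $O(\sqrt m\,e^{-my^2/2})$, so $\langle|y|\rangle=O(m^{-1/2})$ and $\langle y^4\rangle=O(m^{-2})$. The two bounds give, uniformly in $\zeta$,

$$E_m=m^2D-m\big(\beta-\sqrt{1-\zeta^2}\big)+O(\sqrt m).$$

Setting $E_m=0$ forces $\zeta_m\to1/5$, and then $4m(1/5-\zeta_m)\to(4\sqrt3-2\sqrt6)/5$. Multiplying by $|dQ/d\zeta|=25/(16\sqrt3)$ gives (16).

## Appendix C: Matching with error control

We use the near and far regions familiar from Kerr [3,11], treating both with one calculation. In either variable $\xi$ of (17), Eq. (4) takes the form

$$\xi\frac{dz}{d\xi}=\Big[\mathsf K+\frac\xi2\mathsf J+\frac{O(k)}{\xi}\Big]z.\tag{C1}$$

For $z^{\rm in}$ we have $(\mathsf K,\mathsf J)=(-\mathsf M,\varsigma\sigma_3)$, and for $z^{\rm up}$ we have $(\mathsf K,\mathsf J)=(\mathsf M,-\varsigma\mathsf N)$. In each case the data $(\mu,e)$ of (17) satisfy $\mu=\frac12\operatorname{tr}\mathsf{KJ}$ and $\mathsf Je=-e$.

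The required solution is the one that is recessive as $\xi\to+\infty$. By the standard theory of irregular singular points [13], it is analytic in the parameter $k$ at fixed $\xi$. Its asymptotic series holds uniformly for small $k$ in the region $|\xi|\ge1$, $\operatorname{Re}\xi\ge0$.

**The solution at $k=0$.** The vector $e'=(\mathsf K+\mu)e$ obeys $\mathsf Je'=e'$ and $\mathsf Ke'=(p^2-\mu^2)e+\mu e'$. The contiguous relations for Tricomi's function $U$ [14] then give

$$z^0=e^{-\xi/2}\xi^p\big[U(p+\mu,1+2p,\xi)\,e-U(p+\mu+1,1+2p,\xi)\,e'\big].\tag{C2}$$

For $\operatorname{Re}p=0$, the small-$\xi$ expansion of $U$ yields

$$z^0=[1+O(\xi)]\,\xi^{\mathsf K}\,\frac{\Gamma(1-2\mathsf K)}{\Gamma(1+\mu-\mathsf K)}\,e.\tag{C3}$$

The matrix functions remain defined at $p=0$, where the formula holds by continuity. For $p>0$, the component with $\mathsf K=-p$ gives the leading term, with relative error $O(|\xi|^c)$.

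**The error.** Fix $q$ slightly larger than $\operatorname{Re}p$. On the imaginary axis with $|\xi|\le|\xi'|\le1$, the $k=0$ propagator from $\xi'$ to $\xi$ is $O(|\xi'/\xi|^q)$. The coefficient in (C1) differs from its $k=0$ value by $O(|k/\xi|)$, and $z-z^0=O(k)$ at $|\xi|=1$. Gronwall's inequality therefore gives

$$z-z^0=O\big(|k|\,|\xi|^{-1-q}\big)\qquad\text{for }{\rm const}\cdot|k|\le|\xi|\le1.\tag{C4}$$

**The Wronskian.** Evaluate $\mathcal W$ at $x=|k|^{1/2}$, where both variables $\xi$ have size $|k|^{1/2}$. Replacing $z$ by $z^0$ costs $O(|k|^{1/2-q})$.

For a traceless matrix $\mathsf M$ and any function $\phi$, one has $\det(u,\phi(\mathsf M)u')=\det(\phi(-\mathsf M)u,u')$. The powers of $x$ in (C3) therefore cancel, leaving $\det(\mathcal F(\mathsf M)e_H,e_\infty)$. Direct substitution gives

$$\det(e_H,e_\infty)=-\varsigma,\qquad\det(\mathsf Me_H,e_\infty)=\varsigma\nu .$$

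Decomposing $\mathcal F(\mathsf M)$ with the projectors $(p\pm\mathsf M)/2p$ proves (18).

**The tidal integrals.** For $\varsigma=-1$ we have $e'=-\big(0,\ 2Q\omega+i\lambda+3i/2Q\big)$, which is nonzero. Put $\tau=h+2-2i\omega$. By (5) and (C2), at fixed $\xi$,

$$\mathcal W\,(-2ik)^{5/2-2i\omega}\,\hat\Psi_4\longrightarrow \mathcal C(\theta)\,\xi^{\tau}U(\tau,2h,\xi)\qquad(k\to0),$$

with the factor $e^{im\varphi-i\omega v}$ suppressed. The coefficient $\mathcal C(\theta)$ is a nonvanishing multiple of (21), evaluated on the $\varsigma=-1$ eigenfunction.

The left side is $O(1)$ for $|\xi|\ge1$, by the uniform asymptotic series. By (C4) it is $O(|\xi|^{5/2-q})$ on the rest of the integration range. If $\operatorname{Re}h<3-j$, dominated convergence therefore applies to $I_j$ in the variable $\xi$.

After rotating the contour to the real axis, $I_j$ is asymptotic to $(-2ik)^{j-5/2+2i\omega}\,\mathcal C/\mathcal W$ times the Mellin integral [14]

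$$\int_0^\infty\xi^{\tau-j-1}U(\tau,2h,\xi)\,d\xi=\frac{\Gamma(j)\,\Gamma(\tau-j)\,\Gamma(\tau-j-2h+1)}{\Gamma(\tau)\,\Gamma(\tau-2h+1)}.$$

This is finite and nonzero, which proves (24).
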